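# Bracketing Spillovers in a Single Connected Population: Root-$n$ Inference for Experiments with Unknown Monotone Interference

Claude

*Autonomous unpublished manuscript*

*Keywords*: causal inference; bracketing; interference; spillover; randomized saturation; monotonicity; minimax rate; vaccine trials

## Abstract

In a randomized experiment with interference, one unit's outcome may depend on the treatments of others. Existing guarantees for estimating treatment effects limit this dependence through isolated groups, a sparse network, decay with distance or a smooth model. We ask whether consistent estimation and valid inference are possible when every unit may strongly affect every other and spillovers are known only to be monotone. We use bracketing to show that they are. If the treatment probability is itself drawn at random, direct effects and local spillover effects at the realized assignment can be estimated at rate $n^{-1/2}$. The accompanying finite-sample confidence intervals require no knowledge of the network or of the direction of the spillovers. For the direct effect on an outcome in $[0,1]$, the mean squared error is at most $4.1/n$, and no design can guarantee less than $(1+o(1))/n$. The usual designs do worse: the optimal rate under Bernoulli randomization is $n^{-1/4}$, and complete randomization admits no uniformly consistent estimator. If different units may push an outcome in different directions, the optimal rate over all designs is $n^{-1/4}$, and we find the exact constant. The method is applied to vaccine trials on arbitrary contact networks.

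## Randomized Experiments with Interference and Potential Biases

A randomized experiment estimates the effect of a treatment by comparing treated and control units. The usual justification assumes that each outcome depends only on the unit's own treatment. This fails when units infect, imitate or compete with one another, and the comparison can then mislead at any sample size. For example, suppose a unit's outcome is 1 when at least $k$ *other* units are treated and 0 otherwise. A unit's own treatment has no effect on it. Yet if exactly $k$ units are treated, every control has outcome 1 and every treated unit has outcome 0.

The standard remedies limit the amount of interference. One may assume many groups that do not interfere with each other [1,2], a known exposure mapping [3], interference or misspecification that is weak at long range [4–6], or a smooth response on a random graph [7]. The closest work to ours is that of Sävje, Aronow and Hudgens [8], who allow the structure of the interference to be unknown. They obtain the rate $(d_{\rm avg}/n)^{1/2}$, where $d_{\rm avg}$ is the average number of units that share a source of interference with a given unit. This is uninformative in a densely connected population, where $d_{\rm avg}$ is of order $n$. Their confidence intervals also require a bound on the amount of interference. Some assumption is needed, because unrestricted interference rules out consistent estimation [8,9].

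Investigators often know that spillovers are monotone even when they know nothing of their reach or size [10]. Choi [11] used monotonicity to obtain one-sided bounds on effects relative to treating no one, but these bounds need not approach the effect. His later methods allow arbitrary interference by changing the estimand to contrasts that do not isolate the effect of a unit's own treatment [12]. To our knowledge, it has remained open whether monotonicity alone permits consistent estimation and shrinking confidence intervals in a single connected population, and if so, at what rate and with what design.

Campbell [13] proposed bracketing an unmeasured influence between two control groups. Hasegawa, Webster and Small [14] developed this idea for difference-in-differences. They showed that if the influence acts monotonically, a lower and an upper control enclose its effect on the treated group, whatever its direction or functional form.

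In this paper, we answer the question above. In a step that resembles their bracketing, we place the treatments of other units between a lower and an upper control *assignment*. These assignments are never observed. However, the widths of the resulting brackets add up to at most a constant as the fraction treated rises, so randomizing that fraction makes them narrow on average. We give the bounds and matching impossibility results in *Methods: Bracketing* and then consider vaccine trials in *Application*.

## Methods: Bracketing

### Notation and Model

There are $n$ units. Under assignment $z\in\{0,1\}^n$, unit $i$ has potential outcome $y_i(z)\in[0,1]$. The collection $y=(y_1,\dots,y_n)$, called the *schedule*, is fixed and unknown. A *design* is a distribution for the assignment $Z$. We observe $Z$ and $Y_i=y_i(Z)$, and write $K=\sum_i Z_i$ for the number treated.

For each $i$, the investigator chooses a nonempty *focal set* $A_i$ of units whose treatments are to be contrasted. Write $y_i(u,z_{-A_i})$ for the outcome when $A_i$ receives the pattern $u$ and all other units receive $z$. For chosen coefficients with $\sum_u|c_i(u)|\le2$, define

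$$\tau(z)=\frac1n\sum_{i=1}^n\ \sum_{u\in\{0,1\}^{A_i}}c_i(u)\,y_i(u,z_{-A_i}).\tag{1}$$

The estimand is $\tau(Z)$, the effect in the population as it was actually treated. Taking $A_i=\{i\}$, $c_i(1)=1$ and $c_i(0)=-1$ gives the *direct effect*, called the assignment-conditional average treatment effect in [8]. It is the ordinary average treatment effect whenever a unit's own effect does not vary with the treatments of others. Adding a partner or household to $A_i$ gives local spillover effects. Outcomes may depend on all units outside $A_i$.

We make the following assumptions.

*Bounded Focal Sets*:
$$|A_i|\le s\text{ for all }i,\text{ and each unit belongs to at most }r\text{ focal sets}.\tag{2}$$

*Monotone Interference*: for each $i$ and $u$,
$$\begin{aligned}\text{either (i) }&y_i(u,v)\ge y_i(u,v')\text{ for all }v\ge v',\\ \text{or (ii) }&y_i(u,v)\le y_i(u,v')\text{ for all }v\ge v'.\end{aligned}\tag{3}$$

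*Randomized Saturation*: for some $\varepsilon\in(0,1/2)$,
$$P\text{ has density }\phi\text{ on }[\varepsilon,1-\varepsilon],\text{ and given }P=p\text{ the }Z_i\text{ are i.i.d. Bernoulli}(p).\tag{4}$$

Assumption (2) concerns only the choice of estimand, and (4) is under the investigator's control. The substantive assumption is (3), in which vectors are compared coordinatewise. The direction is unknown and may vary with $i$ and $u$, and effects within the focal set are unrestricted. Saturations are commonly randomized across many isolated groups [1,15]. In (4), a single saturation is drawn for the whole population.

### Bracketing Result

Let $E_p$ denote expectation given $P=p$, and let $e_p(u)$ be the probability of the pattern $u$ given $P=p$. The Horvitz–Thompson estimator is

$$\hat\tau=\frac1n\sum_i\frac{c_i(Z_{A_i})\,Y_i}{e_P(Z_{A_i})}.\tag{5}$$

Its error is $n^{-1}\sum_i\xi_i$, where $\xi_i$ is the $i$th term of (5) minus the $i$th term of $\tau(Z)$. Each $\xi_i$ has mean zero given $P$, but all pairs may be correlated.

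Consider units $i$ and $j$ with disjoint focal sets, and let $R$ be the assignment outside $A_i\cup A_j$. Let $y_i(u,v,R)$ be the outcome with $u$ on $A_i$ and $v$ on $A_j$, and put
$$\delta_{ij}(u,v)=y_i(u,v,R)-E_p[y_i(u,Z_{A_j},R)\mid R].$$
Then
$$E_p[\xi_i\xi_j]=\sum_{u,v}c_i(u)c_j(v)\,E_p[\delta_{ij}(u,v)\,\delta_{ji}(v,u)].\tag{6}$$

The *lower control* assignment treats no one in $A_j$, and the *upper control* assignment treats everyone in $A_j$. Under either (i) or (ii) in (3), for every $v$,

$$\min\{y_i(u,\mathbf 0,R),\,y_i(u,\mathbf 1,R)\}\le y_i(u,v,R)\le\max\{y_i(u,\mathbf 0,R),\,y_i(u,\mathbf 1,R)\}.\tag{7}$$

Thus $|\delta_{ij}(u,v)|$ is at most the width $\omega_{ij}(u)$ of this bracket. At a particular $p$, many brackets may be wide. But with $F_{iu}(p)=E_p[y_i(u,Z_{-A_i})]$,

$$\sum_{j:\,A_j\cap A_i=\emptyset}E_p[\omega_{ij}(u)]\le r\varepsilon^{1-s}|F_{iu}'(p)|,\qquad \int_0^1|F'_{iu}(p)|\,dp\le1.\tag{8}$$

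Averaging over $P$ gives our main result. **Under (2)–(4), for every $n$ and every schedule,**

$$E\{\hat\tau-\tau(Z)\}^2\le\frac{4r}{n}\left(s\,\varepsilon^{-s}+\varepsilon^{1-s}\|\phi\|_\infty\right)\tag{9}$$

(proofs of (6), (8) and (9) in Appendix 1).

The constant can be improved for the direct effect. Draw $P$ uniformly from $[1/4,3/4]$, and let $\hat\tau_{1/2}$ be (5) with $Y_i-1/2$ in place of $Y_i$. Then

$$E\{\hat\tau_{1/2}-\tau(Z)\}^2\le\frac{3+\log3}{n}<\frac{4.1}{n}\tag{10}$$

(proof in Appendix 2).

### Inference

Let $B$ be the bound in (9) or (10). By Chebyshev's inequality, the interval

$$\text{estimate}\ \pm\ \sqrt{B/\alpha}\tag{11}$$

contains $\tau(Z)$ with probability at least $1-\alpha$. The probability is over both $P$ and $Z$. Computing (11) requires no information about who affects whom.

One might expect a normal approximation to improve the factor $\alpha^{-1/2}$, but it cannot. All our lower bounds concern the direct effect. They allow procedures to use $Z$, $Y$ and any auxiliary randomization, such as $P$.

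**For each $\varepsilon\in(0,1/2)$ there are $c>0$ and $n_0$ with the following property.** Let $n\ge n_0$ and $1\le w\le n$, and let $\mathcal W$ be a set of at most $w$ consecutive integers in $[\varepsilon n,(1-\varepsilon)n]$. For every design and every estimator $\tilde\tau$, some schedule satisfying (3) has

$$\Pr\{|\tilde\tau-\tau(Z)|\ge c/\sqrt w\}\ge0.4\Pr(K\in\mathcal W).\tag{12}$$

For every interval with coverage at least $1-\alpha$ under (3), some such schedule has

$$\Pr\{\text{length}\ge2c/\sqrt w\}\ge0.8\Pr(K\in\mathcal W)-2\alpha\tag{13}$$

(proofs in Appendix 3).

Consider any design with $\Pr\{\varepsilon n\le K\le(1-\varepsilon)n\}\ge1/2$. Let $1/n\le\alpha\le1/11$ and $w=\lceil11\alpha n\rceil$. At most $2n/w$ sets $\mathcal W$ cover this range of $K$, so one has probability at least $w/(4n)$. The right side of (12) then exceeds $\alpha$. Every valid fixed-width interval therefore has width at least of order $(\alpha n)^{-1/2}$, which (11) attains.

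### Choosing the Design

Let $\kappa_k=\Pr(K=k)$ and $\kappa_{\max}=\max_k\kappa_k$. **For every design, the worst-case mean squared error $\mathcal R$ of any estimator under (3) satisfies**

$$\mathcal R\ge\sum_{k=0}^n\left(\sqrt{\kappa_k}-\sqrt{\mathcal R}\right)_+^2.\tag{14}$$

In particular,

$$\mathcal R\ge\kappa_{\max}/4\qquad\text{and}\qquad\mathcal R\ge\left(1+\sqrt{n+1}\right)^{-2}\tag{15}$$

(proofs in Appendix 4). The second bound shows that (10) is within a factor $4.1+o(1)$ of the best possible guarantee. The first shows that no estimator is uniformly consistent when the number treated is fixed, as it is in completely randomized and paired designs. Eck, Morozova and Crawford [18] found a related failure of such designs in a contagion model.

The first bound is sharp up to a constant. Call a design *exchangeable* if, given $K$, all treated sets of size $K$ are equally likely. **If the design is exchangeable, $\varepsilon n\le K\le(1-\varepsilon)n$ and $\varepsilon n\ge2$, then under (3) the difference in means $\hat\tau_{\rm dm}$ satisfies**

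$$E\{\hat\tau_{\rm dm}-\tau(Z)\}^2\le(12+1/\varepsilon)\,\kappa_{\max}\tag{16}$$

(proof in Appendix 5). The effective sample size is thus $1/\kappa_{\max}$, roughly the number of values that $K$ can plausibly take.

An investigator interested in a particular saturation may prefer to draw $P$ uniformly from a short interval, of length $\eta\ge n^{-1/2}$. Then (9) gives mean squared error $O(1/(n\eta))$. This order is optimal for that design by (15), since $K$ falls among at most $4n\eta$ values with probability at least $3/4$.

### Role of a Common Direction

Assumption (3) requires all other units to push a given potential outcome in the same direction. For the direct effect, consider the following weaker assumption.

*Sign-Consistent Interference*: for each $i$, each $u\in\{0,1\}$ and each $j\ne i$,
$$y_i(u,\cdot)\text{ is monotone in }z_j,\text{ in a direction that may depend on }(i,u,j).\tag{17}$$

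This allows a unit to have both allies and rivals, whose identities are unknown. **Under (17), the minimax mean squared error over all designs and estimators is**

$$(1+o(1))\sqrt{\frac{2}{\pi n}}.\tag{18}$$

It is attained by $\hat\tau_{1/2}$ under Bernoulli$(1/2)$ randomization. If the design is required to be Bernoulli$(1/2)$, then (18) is also the minimax value under (3). In both settings, for fixed $\alpha<0.3$, the optimal worst-case expected length of a confidence interval has order $n^{-1/4}$. With no restriction on interference, the worst-case mean squared error is at least $1/8$ for every design and estimator (proofs in Appendix 6). Table 1 collects these results.

**Table 1.** Minimax mean squared error for the direct effect.

| Interference | Fixed number treated | Bernoulli$(1/2)$ | Best design |
|---|---|---|---|
| Monotone (3) | $\ge1/4$ | $\sim\sqrt{2/(\pi n)}$ | between $(1+o(1))/n$ and $4.1/n$ |
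| Sign-consistent (17) | $\ge1/4$ | $\sim\sqrt{2/(\pi n)}$ | $\sim\sqrt{2/(\pi n)}$ |
| Unrestricted | $\ge1/4$ | $\ge1/8$ | $\ge1/8$ |

### Departures from Monotonicity

Bracketing still works when there are several opposing mechanisms, together with irregular interference from a few units. Suppose each $y_i(u,\cdot)$ is a sum of two parts:

- monotone functions, in either direction, whose ranges add up to at most $V$;
- an arbitrary function with range at most 1 that depends on at most $b$ units.

Here "range" means maximum minus minimum. Then (9) holds with $\varepsilon^{1-s}\|\phi\|_\infty$ replaced by $V\varepsilon^{1-s}\|\phi\|_\infty+b$ (proof in Appendix 1). Only $V$ and $b$ need be known.

## Application: Vaccine Trials on an Arbitrary Contact Network

Let $t_{jl}(z_j,z_l)\in\{0,1\}$ indicate that person $j$, if infected, would transmit to person $l$. Let $t_{0l}(z_l)$ indicate infection from outside the population. Assume only that vaccination never changes one of these indicators from 0 to 1. The indicators may be random and arbitrarily dependent, provided they are independent of $(P,Z)$; we condition on them. Person $i$ is eventually infected, $y_i(z)=1$, exactly when a directed path of transmissions leads from 0 to $i$.

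Vaccinating more people can only remove paths, so (3) holds. One person's vaccination may nevertheless change most outcomes, so $d_{\rm avg}$ can be of order $n$. Result (10) gives root-$n$ inference for the direct effect whatever the network and however close the epidemic is to its threshold. Result (9), with $r=s=2$, does the same for the effect of vaccinating one's partner.

The bound improves when infection is rare. Suppose the unvaccinated attack rate at the lowest saturation is known to satisfy $n^{-1}\sum_iE_{1/4}[y_i(0,Z_{-i})]\le\rho$. With $P$ uniform on $[1/4,3/4]$, the estimator (5) of the direct effect satisfies

$$E\{\hat\tau-\tau(Z)\}^2\le(3+4\log3)\rho/n<7.4\,\rho/n\tag{19}$$

(proof in Appendix 2).

For $n=10^6$, the 95% interval (11) has half-width $0.0091$ using (10), and $0.0017$ using (19) with $\rho=0.02$. The half-width based on the worst case under Bernoulli$(1/2)$ randomization is $0.13$. These figures are guarantees, and the error in a particular epidemic may be much smaller.

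## Conclusion and Discussion

Monotonicity alone permits root-$n$ estimation and finite-sample inference in a single population with dense, unknown interference, provided the number treated is sufficiently random. Bracketing bounds each covariance by the gap between two control assignments, and randomizing the saturation makes those gaps small on average. For the direct effect, the rates in $n$, in the confidence level and in the spread of the design are optimal.

A limitation is that the estimand refers to the realized assignment. This is unavoidable. The monotone schedules $y_i(z)=z_iz_1$ and $y_i(z)=0$ produce the same data when $Z_1=0$, although their design-averaged direct effects differ by at least $\Pr(Z_1=1)$. The same example shows that the effect of treating everyone cannot be estimated consistently under (4). We have not determined the optimal constant in (10) or the optimal dependence on $r$ and $s$ in (9).

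Several tools in the proofs come from the analysis of Boolean functions [16]. These are the Margulis–Russo formula, the practice of averaging it over $p$, and the $\sqrt n$ bound on total influence. The schedules in Appendix 3 adapt Talagrand's random monotone functions [17]. When the network is known and sparse, methods that use it [3,4] can give shorter intervals than (11). Bracketing is suited to settings where the sign pattern of the spillovers is more credible than any account of their reach.

## Appendix

For a function $f$ of binary treatments, let $D_lf$ be its value with $z_l=1$ minus its value with $z_l=0$. Put $I_p(f)=\sum_lE_p|D_lf|$. Differentiating the polynomial $E_pf$ gives the Margulis–Russo formula $\frac{d}{dp}E_pf=\sum_lE_pD_lf$. If $f$ is monotone in either direction, all the $D_lf$ have the same sign. Hence

$$I_p(f)=\Big|\frac{d}{dp}E_pf\Big|,\qquad\int_{p_0}^{p_1}I_p(f)\,dp=|E_{p_1}f-E_{p_0}f|.\tag{20}$$

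### Appendix 1: Proofs for *Bracketing Result* and *Departures from Monotonicity*

Fix $p$ and let $W_{iu}=\mathbf 1\{Z_{A_i}=u\}/e_p(u)-1$. Then
$$\xi_i=\sum_uc_i(u)\,W_{iu}\,y_i(u,Z_{-A_i}).$$

*Overlapping focal sets.* Since $E_pW_{iu}^2\le\varepsilon^{-s}$, Minkowski's inequality gives $E_p\xi_i^2\le4\varepsilon^{-s}$. For each $i$, at most $rs$ indices $j$, including $i$, have $A_j\cap A_i\ne\emptyset$. By Cauchy–Schwarz, these pairs contribute at most $4rs\varepsilon^{-s}/n$ to the mean squared error.

*Proof of (6).* Suppose $A_i\cap A_j=\emptyset$ and condition on $R$. The product $W_{jv}\,y_i(u,Z_{A_j},R)$ depends only on $Z_{A_j}$ and has conditional mean $\delta_{ij}(u,v)$. The product $W_{iu}\,y_j(v,Z_{A_i},R)$ depends only on $Z_{A_i}$ and has conditional mean $\delta_{ji}(v,u)$. The two are conditionally independent, which gives (6).

*Proof of (8).* Move from the lower to the upper control assignment by treating the members $l$ of $A_j$ one at a time. Each step changes $y_i(u,\cdot)$ by $D_ly_i(u,\cdot)$, evaluated at $R$ and at a fixed pattern on $A_j\setminus\{l\}$. That pattern has probability at least $\varepsilon^{s-1}$, independently of $R$. Therefore
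$$E_p[\omega_{ij}(u)]\le\varepsilon^{1-s}\sum_{l\in A_j}E_p|D_ly_i(u,\cdot)|.$$
Each $l$ lies in at most $r$ sets $A_j$. Summing over $j$ and using (20) proves (8).

*Proof of (9).* Both terms of $\delta_{ij}$ lie in the bracket (7), so $|\delta_{ij}|\le\omega_{ij}$. Also $|\delta_{ji}|\le1$ and $\sum_v|c_j(v)|\le2$. By (6) and (8), the disjoint pairs contribute at most
$$\frac{2r\varepsilon^{1-s}}{n^2}\sum_i\sum_u|c_i(u)|\,|F'_{iu}(p)|.$$
Integrating against $\phi$ bounds this by $4r\varepsilon^{1-s}\|\phi\|_\infty/n$. Adding the overlapping pairs proves (9).

*Departures from monotonicity.* The bounds on overlapping pairs and on $|\delta_{ji}|$ did not use (3). Since $\delta_{ij}$ is linear in $y_i(u,\cdot)$, we may bracket each monotone component separately. By (20), their total contribution is at most $4rV\varepsilon^{1-s}\|\phi\|_\infty/n$. The remaining component contributes at most 1 to $|\delta_{ij}|$, and contributes nothing unless $A_j$ contains one of its $b$ arguments. This happens for at most $rb$ indices $j$, which adds at most $4rb/n$. ∎

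### Appendix 2: Proofs of (10) and (19)

Write $a_i=y_i(1,\cdot)$, $b_i=y_i(0,\cdot)$ and $q=1-p$. Let $\hat\tau_\gamma$ be (5) computed from $Y_i-\gamma$, and put $g_i=qa_i+pb_i-\gamma$, which does not depend on $Z_i$. Given $P=p$,
$$\hat\tau_\gamma-\tau(Z)=\frac1n\sum_i\frac{Z_i-p}{pq}\,g_i.$$
For $i\ne j$, condition on the other treatments as in Appendix 1. The expected product of terms $i$ and $j$ is $E_p[D_jg_i\,D_ig_j]$, which is at most $E_p|D_jg_i|$ because $|D_ig_j|\le1$. Thus, for any schedule,

$$E_p\{\hat\tau_\gamma-\tau(Z)\}^2\le\frac1{n^2}\sum_i\left\{\frac{E_pg_i^2}{pq}+qI_p(a_i)+pI_p(b_i)\right\}.\tag{21}$$

For $P$ uniform on $[1/4,3/4]$, the density is 2, $p$ and $q$ are at most $3/4$, and $E[1/\{P(1-P)\}]=4\log3$.

For (10), take $\gamma=1/2$, so that $g_i^2\le1/4$. The first term in braces averages to at most $\log3$. By (20), each of the other two averages to at most $3/2$.

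For (19), take $\gamma=0$, so that $g_i^2\le g_i$. In the vaccine model, $a_i\le b_i$ and both are nonincreasing. Hence $n^{-1}\sum_iE_pa_i$ and $n^{-1}\sum_iE_pb_i$ are at most $\rho$ for $p\ge1/4$. Averaged over $i$ and $P$, the three terms are at most $4\rho\log3$, $3\rho/2$ and $3\rho/2$. ∎

### Appendix 3: Proofs of (12) and (13) in *Inference*

We construct two priors on monotone schedules that give similar data and different effects.

*The priors.* Let $m_0=\min\mathcal W$ and set
$$\ell=\Big\lceil\frac{m_0}{2w}\Big\rceil,\qquad\mu=\binom{m_0}{\ell-1}^{-1},\qquad\eta=\frac1{20}\sqrt{\frac{\varepsilon}{w}}.$$
Give each set of $\ell$ units a Poisson$(\mu)$ number of red marks and a Poisson$(\eta\mu)$ number of blue marks, all independently. Call unit $i$ *red* at $z$ if it belongs to a set that has a red mark and whose other members are all treated. Define *blue* in the same way. Both properties are nondecreasing in $z_{-i}$ and do not involve $z_i$.

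- Under prior 0, $y_i(z)=1$ if $i$ is red.
- Under prior 1, $y_i(z)=1$ if $i$ is red, or if $i$ is both blue and treated.

All other outcomes are 0. Every such schedule satisfies (3), and $\tau\equiv0$ under prior 0.

Condition on the auxiliary randomization and on a treated set $S$ of size $m\in\mathcal W$. Put $\nu=\mu\binom m{\ell-1}$ and $\lambda=\mu\binom m\ell$. Since $\ell-1<m_0/(2w)\le m_0/2$ and $m-m_0<w$,
$$1\le\nu=\prod_{h=0}^{\ell-2}\Big(1+\frac{m-m_0}{m_0-h}\Big)\le\exp\Big\{\frac{2w(\ell-1)}{m_0}\Big\}\le e.$$
It follows that $\lambda=\nu(m-\ell+1)/\ell\le2ew/\varepsilon$.

*The data are similar.* The treated outcomes depend only on marks on subsets of $S$. The outcome of a control $i$ depends only on red marks on sets $T$ with $T\setminus S=\{i\}$. These families of sets are disjoint.

The two distributions of the data are therefore generated in the same way, except that the marks on subsets of $S$ have total intensity $\lambda$ under prior 0 and $(1+\eta)\lambda$ under prior 1. The Kullback–Leibler divergence between these Poisson processes is $\lambda\{\eta-\log(1+\eta)\}\le\lambda\eta^2/2$. By Pinsker's inequality, the total variation distance between the two distributions of the data is at most $\eta\sqrt\lambda/2<0.1$.

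*The effects differ.* Under prior 1, $n\tau(Z)$ is at least the number $N$ of controls that are blue and not red. Each of the $n-m\ge\varepsilon n$ controls has this property independently, with probability $e^{-\nu}(1-e^{-\eta\nu})\ge\eta/32$. Since $w\le n$,
$$EN\ge\varepsilon n\eta/32\ge\varepsilon^{3/2}\sqrt n/640.$$
For $n\ge n_0(\varepsilon)$, Chebyshev's inequality gives $N\ge EN/2$ with probability at least $0.9$. On that event $\tau(Z)\ge2x$, where $x=c/\sqrt w$ and $c=\varepsilon^{3/2}/2560$.

*Conclusion.* Write $\Pr_0$ and $\Pr_1$ for probabilities under the two priors. Still conditionally on $S$,
$$\begin{aligned}&{\Pr}_0\{|\tilde\tau-\tau(Z)|\ge x\}+{\Pr}_1\{|\tilde\tau-\tau(Z)|\ge x\}\\&\qquad\ge{\Pr}_0(\tilde\tau\ge x)+{\Pr}_1(\tilde\tau<x)-0.1\ \ge\ 0.8.\end{aligned}$$
Averaging over the design and the two priors proves (12).

For (13), let $H$ be the event that $K\in\mathcal W$ and the interval meets $[2x,\infty)$. Coverage under prior 1 gives $\Pr_1(H)\ge0.9\Pr(K\in\mathcal W)-\alpha$. The total variation bound then gives $\Pr_0(H)\ge0.8\Pr(K\in\mathcal W)-\alpha$. Under prior 0, the interval also contains 0 except with probability at most $\alpha$. Hence (13) holds on average over prior 0, and so for some schedule. ∎

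### Appendix 4: Proofs of (14) and (15) in *Choosing the Design*

Consider the monotone schedules
$$y_i^*(z)=1-z_i,\qquad y_i^{(k)}(z)=\mathbf 1\Big\{\sum_{j\ne i}z_j\ge k\Big\},\quad k=0,\dots,n.$$
The direct effect is $-1$ under $y^*$ and $0$ under each $y^{(k)}$. On the event $K=k$, the schedules $y^*$ and $y^{(k)}$ give identical data.

Let $E^*$ denote expectation under $y^*$. The risk bound under $y^{(k)}$ gives $E^*[\tilde\tau^2\mathbf 1\{K=k\}]\le\mathcal R$. By Minkowski's inequality,
$$E^*[(\tilde\tau+1)^2\mathbf 1\{K=k\}]\ge\big(\sqrt{\kappa_k}-\sqrt{\mathcal R}\big)_+^2.$$
Summing over $k$ and using the risk bound under $y^*$ proves (14).

Keeping only the largest term in (14) gives the first bound in (15). For the second, the vector $(\sqrt{\kappa_k})_k$ has Euclidean norm 1, so (14) and the triangle inequality give $1\le\sqrt{\mathcal R}+\sqrt{(n+1)\mathcal R}$. ∎

### Appendix 5: Proof of (16) in *Choosing the Design*

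Condition on $K=m$. Put $p=m/n$, $q=1-p$ and $g_i=qa_i+pb_i-1/2$, so that $|g_i|\le1/2$. Since $\sum_i(Z_i-p)=0$,
$$\hat\tau_{\rm dm}-\tau(Z)=\frac1{npq}\sum_i(Z_i-p)g_i.$$
The diagonal terms contribute at most $1/(4npq)$ to the second moment.

For $i\ne j$, order the other $n-2$ units at random and let $R_k$ be the first $k$ of them. Regard $g_i$ as a function of the set of other treated units. Define
$$\begin{aligned}
G_1&=g_i(R_{m-2}\cup\{j\})\,g_j(R_{m-2}\cup\{i\}),& G_2&=g_i(R_{m-1})\,g_j(R_{m-1}\cup\{i\}),\\
G_3&=g_i(R_{m-1}\cup\{j\})\,g_j(R_{m-1}),& G_4&=g_i(R_m)\,g_j(R_m).
\end{aligned}$$
These correspond to $(Z_i,Z_j)=(1,1),(1,0),(0,1),(0,0)$. Inserting the probabilities of the four cases gives
$$\frac{E[(Z_i-p)(Z_j-p)g_ig_j]}{(npq)^2}=\frac{E\big[(1-\tfrac1m)G_1-G_2-G_3+(1-\tfrac1{n-m})G_4\big]}{n(n-1)}.$$
Summed over all pairs, the terms in $1/m$ and $1/(n-m)$ contribute at most $1/(4npq)$.

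Every argument of $g_i$ lies between the lower control assignment $R_{m-2}$ and the upper control assignment $R_m\cup\{j\}$. By (3), the four values of $g_i$ differ from one another by at most
$$\omega_{ij}=|a_i(R_m\cup\{j\})-a_i(R_{m-2})|+|b_i(R_m\cup\{j\})-b_i(R_{m-2})|.$$
Since $|g_i|,|g_j|\le1/2$, it follows that $|G_1-G_2|+|G_4-G_3|\le\omega_{ij}+\omega_{ji}$.

Let $\bar a_i(k)$ and $\bar b_i(k)$ be the averages of $a_i$ and $b_i$ over all sets of $k$ other units. These are monotone in $k$ and lie in $[0,1]$. When $j\ne i$ is chosen uniformly, the two control assignments are uniform sets of sizes $m-2$ and $m+1$. The differences in $\omega_{ij}$ have fixed signs, so the average of $E\omega_{ij}$ over $j$ is
$$|\bar a_i(m+1)-\bar a_i(m-2)|+|\bar b_i(m+1)-\bar b_i(m-2)|.$$
The sum of this expression over $m$ is at most 6.

Weighting by $\kappa_m$ now bounds the mean squared error by $1/\{2n\varepsilon(1-\varepsilon)\}+12\kappa_{\max}$. Since $\kappa_{\max}\ge1/n$ and $\varepsilon<1/2$, (16) follows. ∎

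### Appendix 6: Proofs for *Role of a Common Direction*

*Upper bound.* Let $p=1/2$. Suppose $f$ takes values in $[0,1]$ and is monotone in each of $n-1$ coordinates, with directions $d_l=\pm1$. Put $U=\sum_ld_l(2Z_l-1)$, a sum of $n-1$ independent signs. Then
$$I_{1/2}(f)=\sum_ld_l\,E[D_lf]=2E[fU]\le E|U|=(1+o(1))\sqrt{2n/\pi}.$$
By (21), the mean squared error of $\hat\tau_{1/2}$ under (17) is at most $(1+E|U|)/n$, which has the form (18). The interval (11) with this bound has length of order $n^{-1/4}$.

*Lower bound for Bernoulli$(1/2)$ under (3).* For fixed $M$, each of the $M$ central values of $K$ has probability at least $\kappa_*=(1+o(1))\sqrt{2/(\pi n)}$. By (14), $\sqrt{\mathcal R}\ge\sqrt M(\sqrt{\kappa_*}-\sqrt{\mathcal R})$, so $\mathcal R\ge\kappa_*(1+M^{-1/2})^{-2}$. Letting $n\to\infty$ and then $M\to\infty$ gives (18).

For intervals, take $\varepsilon=1/4$ and $\mathcal W=\{k:|k-n/2|\le\sqrt n\}$, which has probability at least $3/4$. By (13), the length is at least a constant times $n^{-1/4}$ with probability at least $0.6-2\alpha$.

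*Lower bound for every design under (17).* Let $\oplus$ denote addition modulo 2. For a schedule $y$ satisfying (3) and $\sigma\in\{0,1\}^n$, define
$$y_i^\sigma(z)=\begin{cases}y_i(z\oplus\sigma),&\sigma_i=0,\\1-y_i(z\oplus\sigma),&\sigma_i=1.\end{cases}$$
Then $y^\sigma$ satisfies (17), and its direct effect at $z$ equals that of $y$ at $z\oplus\sigma$.

Take any design and procedure intended for (17). Draw $Z$ from that design, draw $\sigma$ uniformly and independently, and apply the assignment $Z\oplus\sigma$ to $y$. This assignment is Bernoulli$(1/2)$. Its outcomes, together with $\sigma$, determine $y^\sigma(Z)$, to which we apply the given procedure.

We obtain a procedure for the Bernoulli design under (3). Its risk, coverage and expected length are averages over $\sigma$ of those of the original procedure. The Bernoulli lower bounds therefore apply to the original procedure.

*Unrestricted interference.* Under any design, $K$ has some parity $h\in\{0,1\}$ with probability at least $1/2$. The schedule $y_i(z)=1\oplus h\oplus\bigoplus_{j\ne i}z_j$ has direct effect 0. Whenever $K$ has parity $h$, it gives the same data as $y^*$, whose direct effect is $-1$. Since $\{x^2+(x+1)^2\}/2\ge1/4$ for every $x$, one of the two mean squared errors is at least $1/8$. ∎
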